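\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[text={14.5cm,23cm},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\hl}{{(0,\infty)}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\laplace}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\thet}{\vartheta}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}

\begin{document}

\title[Inverse scattering in half-line]{Inverse scattering for subordinate Brownian motions in half-line}
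\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Far from the boundary, the generalized eigenfunctions of a subordinate Brownian motion killed on leaving the half-line are sine waves with a phase shift. We solve the inverse problem for this phase shift. The nonlinear map from the L\'evy--Khintchine exponent to the phase shift is a bijection between smooth increasing symbols of Mikhlin type, taken modulo affine maps, and all Mikhlin functions. Its inverse satisfies a Lipschitz estimate with a sharp constant. In particular, the phase shift determines a symmetric L\'evy process with completely monotone jumps up to a linear change of time. As an application, we show that, under a mild growth condition, the eigenvalues in an interval obey a two-term Weyl law if and only if the derivative of the exponent is regularly varying.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}
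\label{sec:intro}

In~\cite{k11}, Kwa\'snicki found the generalized eigenfunctions for a large class of symmetric L\'evy processes killed on leaving $\hl$. At large distances these eigenfunctions retain a single piece of information about the boundary, namely a phase shift. The phase shift has since appeared in the second term of eigenvalue asymptotics in an interval~\cite{k12,kkm16} and in higher-dimensional domains~\cite{fg16,g18}. These works go from the process to the phase shift. The present article goes the other way: we ask whether the phase shift determines the process, which functions can occur as phase shifts, and how stable the reconstruction is.

The processes in~\cite{k11} have L\'evy--Khintchine exponent $\Psi(\lambda)=\psi(\lambda^2)$, where $\psi$ is a non-zero complete Bernstein function with $\psi(0)=0$. They are exactly the non-constant symmetric L\'evy processes whose L\'evy measure has a completely monotone density on $\hl$, and we call them \emph{complete subordinate Brownian motions}. By Theorem~1.1 in~\cite{k11}, for every $\lambda>0$ the transition operators of the killed process have a bounded eigenfunction
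\begin{equation*}
 F_\lambda(x)=\sin(\lambda x+\thet(\lambda))-G_\lambda(x), \qquad x>0,
\end{equation*}
with eigenvalue $e^{-t\Psi(\lambda)}$, where $G_\lambda$ is completely monotone and vanishes at infinity. The phase shift is given by (see Section~4.4 in~\cite{k11})
\begin{equation}
\label{eq:theta}
 \thet(\lambda)=\frac1\pi\int_0^1\frac{1}{1-z^2}\,
 \log\frac{\Psi(\lambda)-\Psi(\lambda z)}{z^2(\Psi(\lambda/z)-\Psi(\lambda))}\,dz .
\end{equation}
This formula makes sense in the following wider class.

\begin{defin}
A \emph{Mikhlin function} is a smooth real function $f$ on $\hl$ such that $\lambda^n f^{(n)}(\lambda)$ is bounded for each $n\ge0$. A smooth real function $\Psi$ on $\hl$ is an \emph{admissible exponent} if $\Psi'>0$ and $\lambda\Psi''(\lambda)/\Psi'(\lambda)$ is a Mikhlin function. Its \emph{phase function} $\thet$ is defined by~\eqref{eq:theta}.
\end{defin}

The exponent of every complete subordinate Brownian motion is admissible (Proposition~\ref{prop:cbf}). For any other symmetric L\'evy process with an admissible exponent, $\thet(\lambda)$ is still the phase of a weak eigenfunction (Proposition~\ref{prop:weak}). The phase function does not change when $\Psi$ is replaced by $c_1\Psi+c_2$ with $c_1>0$. Our main result says that this is the only loss of information, and that $\thet$ is subject to no hidden constraints. We write $\osc f=\sup f-\inf f$, and we associate with $\thet$ the functions
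\begin{equation}
\label{eq:Theta}
 \Theta(\lambda)=\int_1^\lambda\frac{\thet(s)}{s}\,ds-\lambda\thet'(\lambda),
 \qquad
 \thet^\sharp(\lambda)=\thet(\lambda)-\lambda(\lambda\thet'(\lambda))' .
\end{equation}

\begin{thm}
\label{th:main}
\begin{enumerate}
\item[(a)] The phase function of an admissible exponent is a Mikhlin function. Conversely, every Mikhlin function is the phase function of an admissible exponent $\Psi$, and $\Psi$ is unique up to the transformations $c_1\Psi+c_2$, $c_1>0$, $c_2\in\R$.
\item[(b)] For any admissible exponents $\Psi_1$, $\Psi_2$,
\begin{equation}
\label{eq:stability}
 \osc\,\log\frac{\Psi_2'}{\Psi_1'}\le\frac8\pi\,\osc\,(\Theta_1-\Theta_2),
\end{equation}
and $8/\pi$ cannot be replaced by a smaller constant.
\item[(c)] For any admissible exponent $\Psi$ and all $\lambda>0$,
\begin{equation}
\label{eq:index}
 1-\frac8\pi\sup\thet^\sharp\le\frac{\lambda\Psi''(\lambda)}{\Psi'(\lambda)}\le1-\frac8\pi\inf\thet^\sharp .
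\end{equation}
\end{enumerate}
\end{thm}

No smallness assumption is made here. For L\'evy processes, the theorem gives one uniqueness and one existence statement.

\begin{cor}
\label{cor:unique}
Suppose that the phase shifts of two complete subordinate Brownian motions agree on a set with an accumulation point in $\hl$. Then their exponents are proportional, so that the laws of the two processes differ only by a linear change of time.
\end{cor}

\begin{cor}
\label{cor:exist}
If $\thet$ is a Mikhlin function with $\inf\thet^\sharp\ge\pi/8$ and $\sup\thet^\sharp<\pi/4$, then $\thet$ is the phase function of a symmetric L\'evy process with an admissible exponent.
\end{cor}

\begin{rem}
The model for Theorem~\ref{th:main} is Marchenko's theory of the Schr\"odinger operator in the half-line~\cite{m86}, where a potential is recovered from scattering data by solving a linear integral equation. Here the unknown is the symbol of a translation-invariant operator, and we know of no such linearization.

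The closest earlier results that we are aware of are in Section~4 of~\cite{kmr13}. There the phase shift is estimated by the extreme values of $\xi|\psi''(\xi)|/\psi'(\xi)$, and its limits are found for regularly varying exponents. Formula~\eqref{eq:index} and Theorem~\ref{th:asymp} below are converses of these results. A similar phase function describes the eigenvalues of large Toeplitz matrices~\cite{dik12}. We have not found the inverse problem treated in either setting.
\end{rem}

The inverse problem also has an asymptotic form. A positive function $f$ is \emph{regularly varying} of order $\rho$ at infinity if $f(s\lambda)/f(\lambda)\to s^\rho$ as $\lambda\to\infty$ for all $s>0$. It is \emph{slowly varying} if $\rho=0$.

\begin{thm}
\label{th:asymp}
Let $\Psi_1$, $\Psi_2$ be admissible exponents. Then $\thet_1(\lambda)-\thet_2(\lambda)\to0$ as $\lambda\to\infty$ if and only if $\Psi_2'/\Psi_1'$ is slowly varying at infinity. In this case, for some $c>0$,
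\begin{equation}
\label{eq:karamata}
 \frac{\Psi_2'(\lambda)}{\Psi_1'(\lambda)}=(c+o(1))\exp\left(\frac8\pi\int_1^\lambda\frac{\thet_1(s)-\thet_2(s)}{s}\,ds\right).
\end{equation}
In particular, for $\alpha\in\R$, the phase function of an admissible exponent $\Psi$ converges to $(2-\alpha)\pi/8$ if and only if $\Psi'$ is regularly varying of order $\alpha-1$. The same statements hold as $\lambda\to0^+$.
\end{thm}

This is a Mercerian theorem for a nonlinear transform; for the linear theory, see Chapter~5 in~\cite{bgt87}. It identifies the exact scope of the two-term Weyl law in an interval.

\begin{thm}
\label{th:weyl}
Let $\psi$ be a complete Bernstein function with $\psi(0)=0$ and $\lim_{\xi\to\infty}\xi\psi'(\xi)=\infty$. Write the eigenvalues of $\psi(-d^2/dx^2)$ in an interval of length $L$, with zero exterior condition, as $\psi(\mu_n^2)$, where $0<\mu_1\le\mu_2\le\ldots$
\begin{enumerate}
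\item[(a)] There is a constant $c$ such that $L\mu_n=n\pi-c+o(1)$ if and only if $\psi'$ is regularly varying at infinity. If its order is $\alpha/2-1$, then $c=(2-\alpha)\pi/4$.
\item[(b)] If $\tilde\psi$ is another such function, then $\mu_n-\tilde\mu_n\to0$ if and only if $\tilde\psi'/\psi'$ is slowly varying at infinity.
\end{enumerate}
\end{thm}

The new content of Theorem~\ref{th:weyl}(a) is necessity; sufficiency follows from~\cite{kmr13,kkm16}.

\begin{rem}
Theorem~\ref{th:main} describes the phase functions of all admissible exponents. It does not say which of them come from L\'evy processes, or from complete Bernstein functions. Corollary~\ref{cor:exist} is only a sufficient condition for the former, and both characterizations remain open. The growth condition in Theorem~\ref{th:weyl} is inherited from the eigenvalue estimate of~\cite{kkm16}; it plays no role in the other results.
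\end{rem}

The proofs rest on two observations. First, in the variable $x=\log\lambda$, the phase function is essentially the derivative of a nonlinear local average $J[v]$ of $v=\log(\lambda\Psi'(\lambda))$. Second, although $J$ itself obeys no comparison principle, the operator $J[v]-J[v]''$ does. Testing a nonlocal operator at an extremum of a slope is a familiar device in fluid equations~\cite{ccgs13,cv12}, and derivatives of the phase shift were handled by integration by parts in~\cite{g18}.

Section~\ref{sec:prelim} collects background material. The operator $J$ and the comparison principle are the subject of Section~\ref{sec:transform}. Theorem~\ref{th:main} and its corollaries are proved in Section~\ref{sec:recovery}, and Theorem~\ref{th:asymp} in Section~\ref{sec:asymp}. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:interval} the proof of Theorem~\ref{th:weyl}.

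\section{Preliminaries}
\label{sec:prelim}

\subsection{Function spaces}

Let $C_b^\infty$ be the class of smooth functions on $\R$ that are bounded together with all their derivatives. Thus $f$ is a Mikhlin function if and only if $x\mapsto f(e^x)$ is in $C_b^\infty$. We use two classes of real functions on $\R$:
\[
 \V=\{v\in C^2(\R): v',\,v''\text{ are bounded}\},\qquad \V^\infty=\{v: v'\in C_b^\infty\}.
\]
With an increasing exponent $\Psi$ we associate the function
\begin{equation}
\label{eq:v}
 v(x)=\log(e^x\Psi'(e^x)),\qquad\text{so that}\qquad v'(\log\lambda)=1+\frac{\lambda\Psi''(\lambda)}{\Psi'(\lambda)}.
\end{equation}
Then $\Psi$ is admissible if and only if $v\in\V^\infty$. Classes of admissible exponents modulo affine maps correspond bijectively to elements of $\V^\infty$ modulo constants.

For non-integer $r>0$, we write $\|\cdot\|_r$ for the norm of the H\"older space $C^r$ of bounded functions on $\R$. For $r=0$ the same symbols refer to $L^\infty(\R)$. Each $C^r$ is a Banach algebra, up to a constant factor in the norm. We use the interpolation inequality
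\begin{equation}
\label{eq:interp}
 \|f\|_{r+\delta}\le C\|f\|_r^{1-\delta}(\|f\|_r+\|f'\|_r)^\delta,\qquad 0<\delta<1 .
\end{equation}
We also need the following multiplier theorem (Proposition~2.78 in~\cite{bcd11}). If $M$ is smooth and $|M^{(n)}(\omega)|\le C_n(1+|\omega|)^{1-n}$ for all $n\ge0$, then the Fourier multiplier with symbol $M$ maps $C^{r+1}$ into $C^r$ for every non-integer $r>0$.

\subsection{Complete Bernstein functions}

A complete Bernstein function $\psi$ extends holomorphically to the plane cut along $(-\infty,0]$, and
\begin{equation}
\label{eq:cbf}
 \psi'(z)=\beta+\int_{\hl}\frac{\rho(ds)}{(z+s)^2}
\end{equation}
for some $\beta\ge0$ and a nonnegative measure $\rho$. Conversely, a holomorphic function in the cut plane which is nonnegative on $\hl$ and maps the upper half-plane into itself is a complete Bernstein function. See Chapter~6 in~\cite{ssv10}.

\begin{prop}
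\label{prop:cbf}
Let $\psi$ be a non-constant complete Bernstein function, and $\Psi(\lambda)=\psi(\lambda^2)$. Then $v$ extends holomorphically to the strip $|\imag x|<\pi/12$, and $|v'|\le10$ there. In particular, $\Psi$ is admissible.
\end{prop}

\begin{proof}
If $|\Arg z|<\pi/6$ and $s>0$, then $\real\,(z+s)^{-2}\ge\frac12|z+s|^{-2}$ and $|z|\le|z+s|$. By~\eqref{eq:cbf}, $\real\psi'(z)>0$ and $|z\psi''(z)|\le4\real\psi'(z)$. It remains to note that $v'(x)=2+2z\psi''(z)/\psi'(z)$ with $z=e^{2x}$, and to apply Cauchy's estimates.
\end{proof}

\subsection{Weak eigenfunctions}

The next result only justifies the name \emph{phase function} outside the class of~\cite{k11}, and it is not used in the proofs. The argument is the Wiener--Hopf computation of~\cite{k11}. We write $\laplace$ for the Laplace transform.

\begin{prop}
\label{prop:weak}
Suppose that a symmetric L\'evy process with generator $\A$ has an admissible exponent $\Psi$. Fix $\lambda>0$, and for $\xi\in\R$ and $\real z>0$ let
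\[
 w(\xi)=\frac{\Psi'(\lambda)}{2\lambda}\,\frac{\xi^2-\lambda^2}{\Psi(\xi)-\Psi(\lambda)},\qquad
 h(z)=\exp\left(\frac1\pi\int_0^\infty\frac{z\log w(\zeta)}{z^2+\zeta^2}\,d\zeta\right).
\]
Then $\lambda h(z)/(z^2+\lambda^2)$ is the Laplace transform of $F(x)=\sin(\lambda x+\thet(\lambda))-G(x)$ for some $G\in L^2(\hl)$. Furthermore, $\int_0^\infty F(\A\ph+\Psi(\lambda)\ph)\,dx=0$ for all $\ph\in C_c^\infty(\hl)$.
\end{prop}

\begin{proof}
We have $w(\lambda)=1$ and $c\le w(\xi)\le C(1+\xi^2)$. Since $\log|h|^2$ is the Poisson integral of $\log w$, it follows that $c'\le|h(z)|\le C'|1+z|$. Away from $0$, the function $h$ is smooth up to the imaginary axis, and $h(i\xi)h(-i\xi)=w(\xi)$. The substitutions $\zeta=\lambda s$ and $\zeta=\lambda/s$, with $0<s<1$, show that $h(\pm i\lambda)=e^{\pm i\thet(\lambda)}$. Hence
\[
 \frac{z\sin\thet(\lambda)+\lambda\cos\thet(\lambda)-\lambda h(z)}{z^2+\lambda^2}
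\]
is $O(|1+z|^{-1})$ in the right half-plane. By the Paley--Wiener theorem, it is the Laplace transform of some $G\in L^2(\hl)$.

The function $\A\ph$ belongs to $L^1(\R)\cap L^2(\R)$. We apply Plancherel's theorem to $e^{-\eps x}F(x)$ and let $\eps\to0^+$. By dominated convergence, the integral in the statement equals
\[
 \frac1{2\pi}\int_\R\frac{\lambda h(i\xi)(\Psi(\lambda)-\Psi(\xi))}{\lambda^2-\xi^2}\,\laplace\ph(-i\xi)\,d\xi
 =\frac{\Psi'(\lambda)}{4\pi}\int_\R\frac{\laplace\ph(-i\xi)}{h(-i\xi)}\,d\xi .
\]
This is zero, because $\laplace\ph/h$ is holomorphic and $O(|1+z|^{-2})$ in the right half-plane.
\end{proof}

\section{Transformation of the exponent}
\label{sec:transform}

\subsection{The phase function as a derivative}

Let $k(t)=4/(\pi^2\sinh t)$ for $t>0$. We have $\int_0^\infty t\,k(t)\,dt=1$. Since $(1/\sinh)''=1/\sinh+2/\sinh^3$, we also have $k''\ge k$, and therefore
\begin{equation}
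\label{eq:k}
 \int_t^\infty k(s)\,ds\le-k'(t),\qquad t>0.
\end{equation}

\begin{defin}
Suppose that $v$ is the sum of a Lipschitz function and a bounded continuous function on $\R$. We define
\[
 \Lambda_t(x)=\log\int_0^1e^{v(x+st)}\,ds,\qquad
 J[v](x)=\int_0^\infty k(t)\int_{x-t}^x\Lambda_t(y)\,dy\,dt .
\]
\end{defin}

Thus $J[v](x)$ is an average, over all intervals containing $x$, of the logarithm of the mean value of $e^v$ on the interval. The operator $J$ commutes with translations, and
\begin{equation}
\label{eq:Jbasic}
 J[v+c]=J[v]+c,\qquad |J[v_2]-J[v_1]|\le\sup|v_2-v_1| .
\end{equation}

\begin{prop}
\label{prop:J}
Let $v$ be a Lipschitz function with Lipschitz constant $\ell$.
\begin{enumerate}
\item[(a)] We have $|J[v]-v|\le C\ell$ with an absolute constant $C$. The function $J[v]$ is continuously differentiable, and
\begin{equation}
\label{eq:J1}
 J[v]'(x)=\int_0^\infty(\Lambda_t(x)-\Lambda_t(x-t))\,k(t)\,dt .
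\end{equation}
\item[(b)] If $v\in\V$, then $J[v]\in\V$, $|J[v]''|\le\ell^2+\sup|v''|$, and
\begin{equation}
\label{eq:J2}
 J[v]''(x)=\int_0^\infty(\Lambda_t'(x)-\Lambda_t'(x-t))\,k(t)\,dt .
\end{equation}
If $v\in\V^\infty$, then $J[v]\in\V^\infty$.
\item[(c)] If $v_n\to v$ locally uniformly, with bounded Lipschitz constants, then $J[v_n]\to J[v]$ and $J[v_n]'\to J[v]'$ pointwise. If in addition $v_n,v\in\V$, the functions $v_n''$ are uniformly bounded, and $v_n'\to v'$ locally uniformly, then $J[v_n]''\to J[v]''$ pointwise.
\end{enumerate}
\end{prop}

\begin{proof}
For $y\in[x-t,x]$ we have $|\Lambda_t(y)-v(x)|\le\ell t$. Moreover,
\begin{equation}
\label{eq:modulus}
 |\Lambda_t(x+h)-\Lambda_t(x)|\le\sup_y|v(y+h)-v(y)| .
\end{equation}
These two bounds give~(a).

Consider the probability measure on $[0,1]$ proportional to $e^{v(x+st)}ds$. Then $\Lambda_t'(x)$ is the mean of $v'(x+st)$, and $\Lambda_t''(x)$ is the mean of $v''(x+st)$ plus the variance of $v'(x+st)$. In general, $\Lambda_t^{(n)}(x)$ is a fixed polynomial in the means of products of $v',\ldots,v^{(n)}$. If these derivatives are bounded, then so is $\Lambda_t^{(n)}$, uniformly in $t$. The $(n-1)$-th derivative of the integrand in~\eqref{eq:J1} is then $O(t\,k(t))$, which proves~(b). Part~(c) follows from the same bounds by dominated convergence.
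\end{proof}

\begin{prop}
\label{prop:flux}
Let $\Psi$ be admissible, and let $v$ be given by~\eqref{eq:v}. Then the integral~\eqref{eq:theta} converges absolutely, and
\begin{equation}
\label{eq:flux}
 J[v]'(x)=2-\frac8\pi\,\thet(e^x) .
\end{equation}
In particular, $\thet$ is a Mikhlin function. If $\Psi(\lambda)=\psi(\lambda^2)$ for a complete Bernstein function $\psi$, then $\thet$ is real-analytic.
\end{prop}

\begin{proof}
For $\lambda=e^x$ and $z=e^{-t}$, the logarithm in~\eqref{eq:theta} equals $2t-\Lambda_t(x)+\Lambda_t(x-t)$. The measure $dz/(\pi(1-z^2))$ becomes $(\pi/8)k(t)\,dt$. Thus~\eqref{eq:flux} follows from~\eqref{eq:J1}, and $\thet$ is a Mikhlin function by Proposition~\ref{prop:J}(b).

In the complete Bernstein case, Proposition~\ref{prop:cbf} gives $|\imag v|\le\pi/3$ in the strip $|\imag x|<\pi/30$. Hence $\real e^v\ge\frac12|e^v|$ there. It follows that $\Lambda_t$ is holomorphic in this strip, with $|\Lambda_t'|\le20$, and so~\eqref{eq:J1} is holomorphic too.
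\end{proof}

\subsection{A comparison principle}

For $v\in\V$ we define
\[
 N[v]=J[v]-J[v]'' .
\]
This operator commutes with translations, and $N[v+c]=N[v]+c$. By Proposition~\ref{prop:J},
\begin{equation}
\label{eq:Nbound}
 |N[v]-v|\le C(\|v'\|_0+\|v'\|_0^2+\|v''\|_0) .
\end{equation}
If $v$ corresponds to an admissible exponent, then by~\eqref{eq:Theta} and~\eqref{eq:flux},
\begin{equation}
\label{eq:NTheta}
 N[v](x)=c+2x-\frac8\pi\,\Theta(e^x),\qquad N[v]'(x)=2-\frac8\pi\,\thet^\sharp(e^x),
\end{equation}
for some constant $c$. The following lemma is the key step of the article.

\begin{lem}
\label{lem:touch}
Let $v_1,v_2\in\V$, and suppose that $v_2-v_1$ attains its global maximum at $x_0$. Then
\[
 v_2(x_0)-v_1(x_0)\le N[v_2](x_0)-N[v_1](x_0) .
\]
\end{lem}

\begin{proof}
After a translation and the addition of a constant to $v_2$, we may assume that $x_0=0$, $v_2\le v_1$ and $v_2(0)=v_1(0)$. Let $D=J[v_2]-J[v_1]$. We need to show that $D(0)\ge D''(0)$.

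For $y<z$ and $t>0$, define
\[
 I_j(y,z)=\int_y^ze^{v_j(s)}\,ds,\qquad
 \Delta(y,z)=\log\frac{I_2(y,z)}{I_1(y,z)}\le0,
\]
and $\sigma(t)=-\Delta(0,t)-\Delta(-t,0)$. Since $0\ge v_2(x)-v_1(x)\ge-Cx^2$, we have $0\le\sigma(t)\le2Ct^2$.

We first bound $D(0)$ from below. If $y<0<z$, then $e^{\Delta(y,z)}$ is a weighted mean of $e^{\Delta(y,0)}$ and $e^{\Delta(0,z)}$. Hence
\[
 \Delta(y,z)\ge\min(\Delta(y,0),\Delta(0,z))\ge\Delta(y,0)+\Delta(0,z).
\]
By the definition of $J$ and~\eqref{eq:k},
\begin{equation}
\label{eq:D0}
\begin{aligned}
 D(0)&=\iint_{y<0<z}\Delta(y,z)\,k(z-y)\,dy\,dz\\
 &\ge-\int_0^\infty\sigma(t)\int_t^\infty k(s)\,ds\,dt\ge\int_0^\infty\sigma(t)\,k'(t)\,dt .
\end{aligned}
\end{equation}

Next we bound $D''(0)$ from above. By~\eqref{eq:J2},
\[
 D''(0)=\int_0^\infty\bigl((\partial_y+\partial_z)\Delta(0,t)-(\partial_y+\partial_z)\Delta(-t,0)\bigr)\,k(t)\,dt .
\]
Two of the four terms combine to $\partial_z\Delta(0,t)-\partial_y\Delta(-t,0)=-\sigma'(t)$. The other two have a sign, because $v_2(0)=v_1(0)$ and $I_2\le I_1$:
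\begin{align*}
 \partial_y\Delta(0,t)&=e^{v_1(0)}\left(\frac1{I_1(0,t)}-\frac1{I_2(0,t)}\right)\le0,\\
 \partial_z\Delta(-t,0)&=e^{v_1(0)}\left(\frac1{I_2(-t,0)}-\frac1{I_1(-t,0)}\right)\ge0 .
\end{align*}
Thus the integrand is at most $-\sigma'(t)k(t)$. We integrate by parts over $(\eps,1/\eps)$ and let $\eps\to0^+$. Since $\sigma(t)k(t)$ vanishes at $0$ and at $\infty$, we obtain
\[
 D''(0)\le\int_0^\infty\sigma(t)\,k'(t)\,dt .
\]
Together with~\eqref{eq:D0}, this proves the lemma.
\end{proof}

\begin{prop}
\label{prop:comparison}
If $v_1,v_2\in\V^\infty$, then $\sup(v_2-v_1)\le\sup(N[v_2]-N[v_1])$.
\end{prop}

\begin{proof}
We may assume that the right-hand side is finite. By~\eqref{eq:Nbound}, $M=\sup(v_2-v_1)$ is then finite too. Choose $x_n$ with $v_2(x_n)-v_1(x_n)\to M$. Along a subsequence, the functions $v_j(x_n+\cdot)-v_1(x_n)$ converge locally uniformly, with all derivatives, to some $\tilde v_j\in\V^\infty$. The difference $\tilde v_2-\tilde v_1$ attains its maximum $M$ at $0$. By Lemma~\ref{lem:touch} and Proposition~\ref{prop:J}(c),
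\[
 M\le N[\tilde v_2](0)-N[\tilde v_1](0)=\lim_{n\to\infty}\bigl(N[v_2](x_n)-N[v_1](x_n)\bigr).\qedhere
\]
\end{proof}

\section{Recovery of the exponent}
\label{sec:recovery}

By~\eqref{eq:flux}, the existence part of Theorem~\ref{th:main} amounts to solving $J[v]=b$ for a given $b\in\V^\infty$. We first solve a regularized periodic problem, with bounds that come from Lemma~\ref{lem:touch}. We then pass to a Lipschitz solution, and finally show that this solution is smooth.

\subsection{A regularized problem}

\begin{lem}
\label{lem:periodic}
Let $b\in\V^\infty$, suppose that $b'$ has period $T$, and let $\eta>0$. There is a continuous $T$-periodic function $f$ such that
\begin{equation}
\label{eq:reg}
 \eta f+J[b+f]=b .
\end{equation}
Every such $f$ is of class $C^2$, and with $g=b-b''$ it satisfies
\begin{equation}
\label{eq:apriori}
 |f|\le\sup|g-N[b]|,\qquad |b'+f'|\le\sup|g'| .
\end{equation}
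\end{lem}

\begin{proof}
Let $f$ be any continuous $T$-periodic function. By translation invariance and~\eqref{eq:Jbasic}, $J[b+f]-b$ is $T$-periodic. The functions $\Lambda_t$ corresponding to $b+f$ and to $b$ differ by at most $\|f\|_0$. Hence the increment of $J[b+f]-J[b]$ over a distance $h$ is bounded by
\begin{equation}
\label{eq:compact}
 2\|f\|_0\int_0^\infty\min(t,h)\,k(t)\,dt\le C\|f\|_0\,h^{1/2} .
\end{equation}

\emph{Regularity.} Suppose that $f$ solves~\eqref{eq:reg}, and let $v=b+f$. The equation shows that $f$ is as smooth as $J[v]$, and we use this four times.
\begin{enumerate}
\item[(i)] By~\eqref{eq:compact}, $f\in C^{1/2}$.
\item[(ii)] By~\eqref{eq:modulus}, $\Lambda_t(x)-\Lambda_t(x-t)=O(t^{1/2}+t)$. Hence~\eqref{eq:J1} holds and defines a continuous function. Thus $f$ is continuously differentiable, and $v$ is Lipschitz.
\item[(iii)] The increment of $\Lambda_t(x)-\Lambda_t(x-t)$ over a distance $h$ is now $O(\min(t,h))$. As in~\eqref{eq:compact}, we obtain $v'\in C^{1/2}$.
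\item[(iv)] The function $\Lambda_t'(x)$ is a mean of $v'(x+st)$, and a shift of $x$ by $h$ changes the averaging density by a factor $e^{O(h)}$. Hence $\Lambda_t'$ is bounded in $C^{1/2}$, uniformly in $t$. Therefore~\eqref{eq:J2} holds and defines a continuous function, and $f$ is of class $C^2$.
\end{enumerate}

\emph{Estimates.} Now $v\in\V$, and applying $1-d^2/dx^2$ to~\eqref{eq:reg} gives
\begin{equation}
\label{eq:reg2}
 \eta(f-f'')+N[v]=g .
\end{equation}
Let $f=v-b$ attain its maximum at $x_0$. Then $f''(x_0)\le0$, and by Lemma~\ref{lem:touch},
\[
 f(x_0)\le N[v](x_0)-N[b](x_0)\le g(x_0)-N[b](x_0)-\eta f(x_0).
\]
The minimum is treated symmetrically, and the first bound in~\eqref{eq:apriori} follows.

For the second bound, write~\eqref{eq:reg2} as $\eta(v-v'')+N[v]=(1+\eta)g$. Fix $h\in\R$. The function $u=v(\cdot+h)-v$ is periodic, so it attains its maximum at some $x_0$. By Lemma~\ref{lem:touch},
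\[
 u(x_0)\le N[v](x_0+h)-N[v](x_0)\le(1+\eta)(g(x_0+h)-g(x_0))-\eta u(x_0).
\]
Thus $u\le|h|\sup|g'|$, which is the second bound.

\emph{Existence.} Let $\Phi(f)=(b-J[b+f])/\eta$. On the Banach space of continuous $T$-periodic functions, $\Phi$ is continuous by~\eqref{eq:Jbasic} and compact by~\eqref{eq:compact}. If $f=\tau\Phi(f)$ with $0<\tau\le1$, then $f$ solves~\eqref{eq:reg} with $\eta/\tau$ in place of $\eta$. By~\eqref{eq:apriori}, all such $f$ lie in a fixed ball. The Leray--Schauder theorem (Theorem~11.3 in~\cite{gt01}) now provides a fixed point of $\Phi$.
\end{proof}

\begin{lem}
\label{lem:exist}
For every $b\in\V^\infty$ there is a Lipschitz function $v$ with $J[v]=b$.
\end{lem}

\begin{proof}
Multiply $b'$ by a smooth cutoff which equals $1$ on $[-n,n]$ and vanishes outside $[-n-1,n+1]$, with derivatives bounded independently of $n$. Extend the product with period $2n+4$, and integrate. This gives $b_n\in\V^\infty$ with periodic derivative, such that $b_n=b$ on $[-n,n]$ and $b_n'$, $b_n''$, $b_n'''$ are bounded uniformly in $n$.

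Let $f_n$ solve~\eqref{eq:reg} for $b_n$ and $\eta=1/n$, and let $v_n=b_n+f_n$. By~\eqref{eq:Nbound} and~\eqref{eq:apriori}, the functions $f_n$ and $v_n'$ are uniformly bounded. Hence a subsequence of $v_n$ converges locally uniformly to a Lipschitz function $v$. Since $J[v_n]=b_n-f_n/n$, Proposition~\ref{prop:J}(c) gives $J[v]=b$.
\end{proof}

\subsection{Regularity of solutions}

\begin{lem}
\label{lem:smooth}
If $v$ is Lipschitz and $J[v]\in\V^\infty$, then $v\in\V^\infty$.
\end{lem}

\begin{proof}
Fix an irrational $\delta\in(0,1)$, and let $r$ be a nonnegative integer multiple of $\delta$. We show that $v'\in C^r$ implies $v'\in C^{r+\delta}$. Since $v'\in L^\infty(\R)$, the lemma then follows by induction. Constants below may depend on $r$ and $v$, but not on $t$.

We separate the linear part of $\Lambda_t$ by setting
\[
 R_t(x)=\Lambda_t(x)-\int_0^1v(x+st)\,ds .
\]
Then $|R_t|\le Ct$, and~\eqref{eq:J1} takes the form
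\begin{equation}
\label{eq:split}
 J[v]'=P*v'+Q,
\end{equation}
where
\[
 P(y)=\int_{|y|}^\infty\Bigl(1-\frac{|y|}t\Bigr)k(t)\,dt,\qquad
 Q(x)=\int_0^\infty(R_t(x)-R_t(x-t))\,k(t)\,dt .
\]
Using $\int_0^\infty\sin(\omega t)/\sinh t\,dt=\frac\pi2\tanh\frac{\pi\omega}2$, we find that the Fourier transform of $P$ is
\[
 \hat P(\omega)=\frac2{\omega^2}\int_0^\infty\frac{1-\cos\omega t}{t}\,k(t)\,dt=\frac{8}{\pi^2\omega^2}\,\log\cosh\frac{\pi\omega}2 .
\]
This function is smooth and strictly positive, and $1/\hat P$ satisfies the hypothesis of the multiplier theorem in Section~\ref{sec:prelim}. By~\eqref{eq:split}, it therefore suffices to prove that $Q\in C^{r+1+\delta}$.

Define
\[
 p(x)=\left(\int_0^te^{v(x+s)-v(x+t)}\,ds\right)^{-1},\qquad
 q(x)=\left(\int_0^te^{v(x+s)-v(x)}\,ds\right)^{-1},
\]
and $d(x)=v(x+t)-v(x)$. Then $p=qe^d$ and $\Lambda_t'=p-q$. Almost everywhere,
\begin{equation}
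\label{eq:pq}
 p'=p\,(v'(\cdot+t)-p+q),\qquad q'=q\,(v'-p+q).
\end{equation}
Consequently,
\begin{equation}
\label{eq:R}
\begin{aligned}
 R_t'&=p-q-d/t=q\,(e^d-1-d)+(q-1/t)\,d,\\
 R_t''&=(p-1/t)\,v'(\cdot+t)-(q-1/t)\,v'-(p-q)^2 .
\end{aligned}
\end{equation}

We have $\|v(\cdot+s_1)-v(\cdot+s_2)\|_r\le|s_1-s_2|\,\|v'\|_r$. Since $C^r$ is a Banach algebra, there is $t_0>0$ such that $\|tp-1\|_r$, $\|tq-1\|_r$ and $\|d\|_r$ are at most $Ct$ for $t\le t_0$. By~\eqref{eq:R}, $\|R_t'\|_r\le Ct$ and $\|R_t''\|_r\le C$. Hence, by~\eqref{eq:interp},
\[
 \|R_t'\|_{r+\delta}\le Ct^{1-\delta},\qquad t\le t_0 .
\]
For $t\ge t_0$, the functions $p$ and $q$ are uniformly bounded, because $v$ is Lipschitz. Repeated use of~\eqref{eq:pq} shows that they are uniformly bounded in $C^r$. By~\eqref{eq:R} and~\eqref{eq:interp},
\[
 \|R_t'\|_{r+\delta}\le C,\qquad t\ge t_0 .
\]
Together with $|R_t|\le Ct$, these bounds give $\int_0^\infty\|R_t\|_{r+1+\delta}\,k(t)\,dt<\infty$. Thus $Q\in C^{r+1+\delta}$.
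\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We begin with~(b). Applying Proposition~\ref{prop:comparison} to the pairs $(v_1,v_2)$ and $(v_2,v_1)$, we get
\[
 \osc(v_2-v_1)\le\osc(N[v_2]-N[v_1]).
\]
By~\eqref{eq:v} and~\eqref{eq:NTheta}, this is~\eqref{eq:stability}. To see that the constant is sharp, take $v_1=0$ and $v_2(x)=\sin(\eps x)$. The left-hand side equals $2$, and by~\eqref{eq:Nbound} the right-hand side is $2+O(\eps)$.

In~(a), the first statement is contained in Proposition~\ref{prop:flux}. If $\thet_1=\thet_2$, then $\Psi_2'/\Psi_1'$ is constant by~\eqref{eq:stability}, which proves uniqueness. For existence, let $\thet$ be a Mikhlin function, and put
\[
 b(x)=2x-\frac8\pi\int_0^x\thet(e^y)\,dy .
\]
Then $b\in\V^\infty$. By Lemmas~\ref{lem:exist} and~\ref{lem:smooth}, there is $v\in\V^\infty$ with $J[v]=b$. The exponent $\Psi(\lambda)=\int_0^{\log\lambda}e^{v(x)}\,dx$ is admissible, and by~\eqref{eq:flux} its phase function is $\thet$.

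For~(c), we apply Proposition~\ref{prop:comparison} to $v$ and $v(\cdot+h)$ with $h>0$, in both orders. This gives
\[
 h\inf N[v]'\le v(x+h)-v(x)\le h\sup N[v]' .
\]
We divide by $h$, let $h\to0^+$, and use~\eqref{eq:v} and~\eqref{eq:NTheta}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
Both exponents are admissible, and both phase shifts are real-analytic (Propositions~\ref{prop:cbf} and~\ref{prop:flux}). Hence the phase shifts agree on $\hl$. By Theorem~\ref{th:main}(a), $\Psi_2=c_1\Psi_1+c_2$, and $c_2=0$ because both exponents vanish at $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exist}]
Let $\Psi$ be an admissible exponent with phase function $\thet$. By~\eqref{eq:index}, there is $\eps>0$ such that $\eps-1\le\lambda\Psi''(\lambda)/\Psi'(\lambda)\le0$. Thus $\Psi$ is concave, and $\lambda^{1-\eps}\Psi'(\lambda)$ is non-decreasing. The latter shows that $\Psi$ is finite at $0$ and unbounded at infinity. We normalize $\Psi$ so that $\Psi(0)=0$.

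For every $t>0$, the function $e^{-t\Psi(|\xi|)}$ is continuous, even, convex on $\hl$, equal to $1$ at the origin, and it vanishes at infinity. By P\'olya's criterion (Section~XV.3 in~\cite{f71}), it is a characteristic function. Therefore $\Psi(|\xi|)$ is the exponent of a symmetric L\'evy process.
\end{proof}

\section{Asymptotic behavior of the phase function}
\label{sec:asymp}

\begin{proof}[Proof of Theorem~\ref{th:asymp}]
Let $u=v_2-v_1$. Slow variation of $\Psi_2'/\Psi_1'$ means that $u(x+y)-u(x)\to0$ as $x\to\infty$ for every $y\in\R$.

Take any sequence $x_n\to\infty$. Along a subsequence, the functions $v_j(x_n+\cdot)-v_j(x_n)$ converge locally uniformly to some $\tilde v_j\in\V^\infty$ with $\tilde v_j(0)=0$. By Proposition~\ref{prop:J}(c) and~\eqref{eq:flux}, along this subsequence and for all $y$,
\begin{align*}
 u(x_n+y)-u(x_n)&\to\tilde v_2(y)-\tilde v_1(y),\\
 \frac8\pi\,(\thet_1-\thet_2)(e^{x_n+y})&\to J[\tilde v_2]'(y)-J[\tilde v_1]'(y).
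\end{align*}
By the uniqueness part of Theorem~\ref{th:main}, one of these limits vanishes identically if and only if the other does. Since the sequence $x_n$ was arbitrary, the first assertion follows.

When these conditions hold, $\tilde v_1=\tilde v_2$, and so
\[
 J[v_2](x_n)-J[v_1](x_n)-u(x_n)\to J[\tilde v_2](0)-J[\tilde v_1](0)=0 .
\]
Thus $u=J[v_2]-J[v_1]+o(1)$ at infinity, and integrating~\eqref{eq:flux} gives~\eqref{eq:karamata}.

If $\Psi_1'(\lambda)=\lambda^{\alpha-1}$, then $v_1(x)=\alpha x$. By~\eqref{eq:J1}, $J[v_1]'=\alpha$, that is, $\thet_1=(2-\alpha)\pi/8$. This choice of $\Psi_1$ gives the statement about regular variation. For $\lambda\to0^+$, the same argument applies with $x_n\to-\infty$.
\end{proof}

\begin{rem}
A weaker form of~\eqref{eq:karamata} needs no regular variation. By Propositions~\ref{prop:cbf}, \ref{prop:J}(a) and~\ref{prop:flux}, there is an absolute constant $C$ such that
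\[
 \left|\log\frac{\psi'(\lambda^2)}{\psi'(1)}+\frac8\pi\int_1^\lambda\frac{\thet(s)}s\,ds\right|\le C,\qquad\lambda>0,
\]
for every non-constant complete Bernstein function $\psi$.
\end{rem}

\section{Examples}
\label{sec:examples}

\begin{exa}
The admissible exponents with constant phase function $(2-\alpha)\pi/8$ are exactly those with $\Psi'(\lambda)=c\lambda^{\alpha-1}$. For them, both inequalities in~\eqref{eq:index} are equalities. Such a function is a L\'evy--Khintchine exponent, up to an additive constant, only when $0<\alpha\le2$. Hence the symmetric stable processes, including the Brownian motion, are the only symmetric L\'evy processes with admissible exponent whose phase shift does not depend on the frequency.
\end{exa}

\begin{exa}
The wave $f(x)=\sin(\lambda x+\thet(\lambda))$ satisfies a Robin condition $f(0)=\ell f'(0)$, with $\ell>0$ independent of $\lambda$, exactly when $\tan\thet(\lambda)=\ell\lambda$. By Example~6.6 in~\cite{k11} and scaling, this happens for $\Psi(\lambda)=\ell^2\lambda^2/(1+\ell^2\lambda^2)$. This exponent corresponds to a compound Poisson process with Laplace distributed jumps. By Corollary~\ref{cor:unique}, no other complete subordinate Brownian motion has this property, apart from linear changes of time.
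\end{exa}

\begin{exa}
Let $\thet(\lambda)=3\pi/16+c\sin(\omega\log\lambda)$. Then
\[
 \thet^\sharp(\lambda)=3\pi/16+c(1+\omega^2)\sin(\omega\log\lambda).
\]
By Corollary~\ref{cor:exist}, $\thet$ is the phase function of a symmetric L\'evy process whenever $|c|(1+\omega^2)<\pi/16$.
\end{exa}

\begin{exa}
Let $\psi(\xi)=\sqrt\xi\,(1+\eps\cos\log\xi)$ with $0<\eps\le1/100$. If $\Arg\xi=\ph\in(0,\pi)$, then the second factor has real part at least $1-\eps\cosh\pi$, and imaginary part at most $\eps\sinh\ph$ in absolute value. Its argument is therefore less than $\ph/2$ in absolute value, and so $\psi$ is a complete Bernstein function.

The function $\sqrt\xi\,\psi'(\xi)$ is positive, non-constant and periodic in $\log\xi$. Hence $\xi\psi'(\xi)\to\infty$, but $\psi'$ is not regularly varying. By Theorem~\ref{th:weyl}, the sequence $L\mu_n-n\pi$ has no limit. The two-term Weyl law thus fails for exponents that are uniformly as close as we wish, in ratio, to the exponent of the Cauchy process.
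\end{exa}

\section{Application to eigenvalues in an interval}
\label{sec:interval}

We use the following result of Kaleta, Kwa\'snicki and Ma\l{}ecki (Theorem~1.1 in~\cite{kkm16}). Let $\psi$ be a complete Bernstein function with $\xi\psi'(\xi)\to\infty$ as $\xi\to\infty$. Then the $n$-th eigenvalue of $\psi(-d^2/dx^2)$ in an interval of length $L$, with zero exterior condition, equals
\begin{equation}
\label{eq:kkm}
 \psi(\nu_n^2)+O(1/n),\qquad\text{where}\qquad L\nu_n+2\thet(\nu_n)=n\pi .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:weyl}]
Let $\Psi(\lambda)=\psi(\lambda^2)$. By assumption, $\lambda\Psi'(\lambda)\to\infty$. Since $\thet$ is bounded, $\nu_n=n\pi/L+O(1)$. Hence, for each fixed $\eps>0$,
\[
 n\,|\Psi(\nu_n\pm\eps)-\Psi(\nu_n)|\to\infty .
\]
By~\eqref{eq:kkm}, $\Psi(\mu_n)=\Psi(\nu_n)+O(1/n)$. As $\Psi$ is increasing, it follows that $\mu_n-\nu_n\to0$.

Since $\thet$ is a Mikhlin function, $\thet'(\lambda)=O(1/\lambda)$. Therefore
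\[
 L\mu_n=n\pi-2\thet(\lambda)+o(1),
\]
uniformly in $\lambda\in[n\pi/L,(n+1)\pi/L]$. Thus $n\pi-L\mu_n$ converges to $c$ if and only if $\thet(\lambda)\to c/2$ as $\lambda\to\infty$. Likewise, $\mu_n-\tilde\mu_n\to0$ if and only if $\thet(\lambda)-\tilde\thet(\lambda)\to0$. Both parts of the theorem now follow from Theorem~\ref{th:asymp} and the identity $\Psi'(\lambda)=2\lambda\psi'(\lambda^2)$.
\end{proof}

\end{document}
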